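\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\algbox}[2]{\begin{center}\fbox{\parbox{0.93\textwidth}{\textsc{#1}\begin{enumerate}\setlength{\itemsep}{0pt}#2\end{enumerate}}}\end{center}}

\title{Energy Aware Scheduling: Factor Two for Weighted Completion Time\\ and Nearly Tight Bounds for Weighted Tardiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Running a machine faster shortens waiting times, but it costs energy and causes wear, by amounts that may differ from job to job. A scheduler must therefore choose speeds together with an order.

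We give a deterministic $(2+\eps)$-approximation algorithm for minimizing weighted completion time plus energy cost on one machine, without preemption, under release dates and precedence constraints. The speeds and the non-negative job-dependent costs are arbitrary. This improves the ratio $(3+2\sqrt2)(1+\eps)(1+\delta)$ of Carrasco, Iyengar, and Stein, where $1+\delta$ bounds the ratio of consecutive speeds. The factor $2$ is optimal under the hypothesis of Bansal and Khot. For weighted tardiness plus energy cost with power exponent $\beta$, we replace the factor $4^\beta$ by a factor of at most $1+(\beta-1)/\ln\beta$. Under the same hypothesis, this order of growth is optimal.
\end{abstract}

\section{Introduction}

A processor that runs slowly spends less energy on each cycle, but it keeps its users waiting. This trade-off affects the battery life of a phone and the operating cost of a data centre. It also appears in manufacturing, where a fast machine wears out at a rate that depends on what it is making. In \emph{speed scaling}, the scheduler manages the trade-off by choosing how fast each job is run.

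The algorithmic study of speed scaling began with Yao, Demers, and Shenker~\cite{YDS}; see Albers~\cite{Albers} for a survey. Energy can enter a model as a budget, as the sole objective, or as a cost added to a scheduling objective. We study the last option, in the model of Carrasco, Iyengar, and Stein~\cite{CIS}, where each job has its own cost function and the jobs are partially ordered.

\subsection{Our results}

Job $i$ has a weight $w_i$ and costs $\E_i(s)$ when run at speed $s$. We minimize the total energy cost plus either the weighted completion time $\sum_i w_iC_i$ or the weighted tardiness $\sum_i w_i(C_i-d_i)^+$, where $d_i$ is a deadline. There is one machine and no preemption.

The first constant ratios for these problems under precedence constraints were obtained in~\cite{CIS}, and are listed in the table below. The approach was later extended to several resources~\cite{CIS18}. We know of no better ratios for general costs, although some special cases are better understood. Without precedence constraints, Angel, Bampis, and Kacem~\cite{ABK} give constant ratios on unrelated machines, and Megow and Verschae~\cite{MV} give approximation schemes for one machine without release dates. See also~\cite{HHS} for recent work on convex controllable processing times. With polynomial costs, unrestricted speeds and no release dates, optimizing out the speeds leaves a sequencing problem with a concave objective~\cite{CIS,MV}. Schulz and Verschae~\cite{SV} approximate such problems within a factor $2$ under precedence constraints.

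With one speed and no energy cost, the completion time problem becomes $1|r_i,prec|\sum w_iC_i$. Its ratio was lowered from $3$~\cite{HSSW} to $e+\eps$~\cite{SS}, then to $2.542$~\cite{Sk}, and finally to $2+\eps$ by Sitters and Yang~\cite{SY}. Bansal and Khot~\cite{BK} showed that no constant below $2$ is possible, even without release dates, under a strengthened form of the Unique Games Conjecture. Our main result is that speeds and arbitrary costs can be added with no loss in the ratio.

\begin{theorem}\label{th:main}
For every fixed $\eps>0$ there is a deterministic polynomial-time $(2+\eps)$-approximation algorithm for $1|r_i,prec|\sum\E_i(s_i)+\sum w_iC_i$, with any finite set of speeds and any non-negative job-dependent energy costs.
\end{theorem}

For tardiness we keep the model of~\cite{CIS}, restated in Section~\ref{sec:tard}. In it, costs grow no faster than $s^{\beta-1}$ and jobs can always be sped up. For $\beta\ge2$ let
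\[
c_\beta=\frac1{1-\beta^{-1/(\beta-1)}}\le 1+\frac{\beta-1}{\ln\beta}.
\]

\begin{theorem}\label{th:tard}
Under Assumption~\ref{as:speed}, there is a deterministic polynomial-time algorithm for $1|prec|\sum\E_i(s_i)+\sum w_iT_i$ with ratio $c_\beta(1+\eps)^{\beta-1}(1+\delta)^{\beta-1}$.
\end{theorem}

\begin{theorem}\label{th:hard}
Under the Bansal--Khot hypothesis (Hypothesis~\ref{hyp}), the tardiness problem is NP-hard to approximate within $(\frac12-o(1))\beta/\ln\beta$, where $o(1)\to0$ as $\beta\to\infty$. This holds even for equal weights and power function $s^\beta$.
\end{theorem}

The constants compare as follows. Consecutive speeds differ by a factor of at most $1+\delta$, and the last row omits the common factor $(1+\eps)^{\beta-1}(1+\delta)^{\beta-1}$.
\begin{center}
\begin{tabular}{llll}
Problem & Ratio in \cite{CIS} & This paper & Conditional lower bound\\\hline
$prec$, $\sum w_iC_i$ & $4(1+\eps)(1+\delta)$ & $2+\eps$ & $2-\eps$ \cite{BK}\\
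$r_i,prec$, $\sum w_iC_i$ & $(3+2\sqrt2)(1+\eps)(1+\delta)$ & $2+\eps$ & $2-\eps$ \cite{BK}\\
$prec$, $\sum w_iT_i$ & $4^\beta$ & $c_\beta$ & $(\frac12-o(1))\beta/\ln\beta$
\end{tabular}
\end{center}
For the usual exponents $\beta=2$ and $\beta=3$, the tardiness factors $16$ and $64$ become $2$ and less than $2.37$.

\subsection{Our Methodology}

We start from the interval-indexed linear program (LP) of Hall, Schulz, Shmoys, and Wein~\cite{HSSW}, with the speed index added in~\cite{CIS}. Jobs are ordered by their $\alpha$-points~\cite{PSW}, and, as in~\cite{CIS}, a job's speed is chosen from the part of the LP solution that precedes its $\alpha$-point. We average over $\alpha$. This is a standard device~\cite{Goemans,SS} whose use here was suggested in~\cite{CIS}. Without release dates, the density $2\alpha$ loses a factor $2$ on time and on energy simultaneously. A uniform density on a suitable interval gives Theorem~\ref{th:tard}. Pairing $\alpha$-points with a speed-up also appears in~\cite{CIS13}.

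Release dates are the main difficulty, because a long job can block urgent jobs released just after it starts. Sitters and Yang~\cite{SY} split the instance into pieces whose time horizons have constant ratio, guess the constantly many long jobs in each piece, and run list scheduling. We follow this outline, but their decomposition does not carry over. An optimal schedule may run a job far more slowly than a constant-factor schedule does, and moving that job to an earlier piece costs energy. We obtain only pieces of \emph{polynomial} ratio. These can contain $\Theta(\log n)$ long jobs, so enumerating the long jobs takes quasi-polynomial time.

The new step avoids this enumeration. We add \emph{spread constraints} to the LP. They say that, at each time scale, a job that has not been guessed is long with probability at most $\eps$. Any solution satisfying them can be rounded with loss $2+O(\eps)$. If they make the LP too expensive, their dual multipliers form a distribution that hits a long job of a near-optimal schedule with probability more than $\eps$. Each guess then succeeds with constant probability, so $O(\log n)$ guesses succeed with inverse polynomial probability. A pruned search makes this deterministic.

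\section{Problem Formulation}

\subsection{Problem Setting}

There are $n$ jobs and a set of speeds $\mathbf S=\{\sigma_1<\dots<\sigma_m\}$. Job $i$ needs $\rho_i>0$ cycles and has release date $r_i\ge0$ and weight $w_i\ge0$. At speed $\sigma_j$ it takes time $p_{ij}=\rho_i/\sigma_j$ and costs $e_{ij}=\E_i(\sigma_j)\ge0$. All data are rational. The precedence constraints form a partial order $\prec$, and we fix a linear extension of it for breaking ties.

In Section~\ref{sec:wc} each job runs at one speed. That section uses only the pairs $(p_{ij},e_{ij})$, so each job may have its own list of pairs. A schedule that starts each job as early as its order permits ends by $H=\max_ir_i+\sum_i\max_jp_{ij}$. We take the optimal schedule to be of this kind and write $\OPT$ for its cost. Throughout, $\eps\le1/10$ and $1/\eps$ is an integer.

\subsection{Interval-Indexed Formulation}

Choose the unit of time so that no job can finish by time $1$. Let $\tau_t=(1+\eps)^t$ and $I_t=(\tau_{t-1},\tau_t]$, and let $T$ be the first index with $\tau_T\ge H$. For $1\le t\le T$, the variable $x_{ijt}\ge0$ indicates that job $i$ runs at speed $\sigma_j$ and completes in $I_t$. Write
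\[
X_i(t)=\sum_j\sum_{u\le t}x_{iju},\qquad e(x)=\sum_{i,j,t}e_{ij}x_{ijt},\qquad c(x)=e(x)+\sum_{i,j,t}w_i\tau_tx_{ijt}.
\]
The basic LP minimizes $c(x)$ subject to
\begin{align}
X_i(T)&=1&&\text{for all }i,\label{c:assign}\\
X_i(t)&\ge X_l(t)&&\text{for all }i\prec l\text{ and all }t,\label{c:prec}\\
\textstyle\sum_{i,j}\sum_{u\le t}p_{ij}x_{iju}&\le\tau_t&&\text{for all }t,\label{c:cap}\\
x_{ijt}&=0&&\text{if }\tau_t\le r_i.\label{c:rel}
\end{align}
The optimal schedule gives a solution of value at most $(1+\eps)\OPT$.

For $\alpha\in(0,1]$, the \emph{$\alpha$-interval} of job $i$ is $t_i(\alpha)=\min\{t:X_i(t)\ge\alpha\}$. Job $i$ has positive mass in this interval, and \eqref{c:prec} gives $t_i(\alpha)\le t_l(\alpha)$ whenever $i\prec l$. For any function $f$,
\begin{equation}\label{eq:quantile}
\int_0^1f(t_i(\alpha))\,d\alpha=\sum_{j,t}f(t)x_{ijt}.
\end{equation}
Let $\mathcal A$ be the set of positive values $X_i(t)$. Replacing $\alpha$ by the smallest element of $\mathcal A$ that is at least $\alpha$ changes no $\alpha$-interval.

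Finally, define the speed distribution $\mu^\alpha_{ij}=\sum_{u\le t_i(\alpha)}x_{iju}/X_i(t_i(\alpha))$. The denominator is at least $\alpha$, so \eqref{c:cap} gives, for all $t$,
\begin{equation}\label{eq:mu}
\sum_{i,j}\mu^\alpha_{ij}e_{ij}\le\frac{e(x)}\alpha,\qquad \sum_{i:\,t_i(\alpha)\le t}\ \sum_j\mu^\alpha_{ij}p_{ij}\le\frac{\tau_t}\alpha.
\end{equation}

\section{Approximation Algorithm for Weighted Completion Time}\label{sec:wc}

\subsection{Single Machine Problem with Precedence Constraints}

The following algorithm runs in time polynomial in the input size and $1/\eps$.

\algbox{Best Threshold}{
\item Compute an optimal solution $x$ of the basic LP. Do steps 2--4 for each $\alpha\in\mathcal A$, and return the cheapest schedule.
\item Order the jobs by non-decreasing $t_i(\alpha)$.
\item Let $\bar w_i$ be the total weight of $i$ and all later jobs. Give $i$ a speed minimizing $e_{ij}+\bar w_ip_{ij}$.
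\item Start each job as early as this order permits.}

\begin{theorem}\label{th:simple}
\textsc{Best Threshold} has ratio $2(1+\eps)$ without release dates and $4(1+\eps)$ with release dates.
\end{theorem}

\begin{proof}
The order respects $\prec$. Let $Z$ be the cost returned, fix any $\alpha\in(0,1]$, and number the jobs in the order for $\alpha$. Without release dates, the cost of that order is $\sum_i(e_i+\bar w_ip_i)$, where $e_i$ and $p_i$ belong to the chosen speed. Each term is at most its mean under $\mu_i^\alpha$. Hence by \eqref{eq:mu},
\[
Z\le\sum_{i,j}\mu_{ij}^\alpha e_{ij}+\sum_iw_i\sum_{l\le i}\sum_j\mu^\alpha_{lj}p_{lj}\le\frac1\alpha\Big(e(x)+\sum_iw_i\tau_{t_i(\alpha)}\Big).
\]
Multiplying by $\alpha$ and integrating with \eqref{eq:quantile} gives $Z/2\le c(x)$. Release dates delay job $i$ by at most $\max_{l\le i}r_l$, which is less than $\tau_{t_i(\alpha)}$ by \eqref{c:rel}. This at most doubles the bound.
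\end{proof}

\subsection{Release Date Constraints with a Bounded Horizon}

Call an instance \emph{$U$-bounded} if all release dates are at least $1$ and some feasible schedule ends by time $U$. Let $\OPT_U$ be the least cost of such a schedule.

\begin{theorem}\label{th:bounded}
For fixed $\eps$, given a $U$-bounded instance, one can compute a schedule of cost at most $(2+O(\eps))\OPT_U$ that ends by time $2U/\eps$. The algorithm is deterministic and polynomial in $U$ and the input size.
\end{theorem}

Constants hidden in $O(\eps)$ are absolute. In this subsection $T$ is the first index with $\tau_T\ge(1+\eps)^2U$, and
\[
h=\Big\lceil\log_{1+\eps}\frac1\eps\Big\rceil,\qquad \lambda=\frac{\eps^2}{2(h+1)},\qquad G=\Big\lceil\log_{1+\eps}\frac4{\eps\lambda}\Big\rceil^3,\qquad\kappa=\frac\eps G,\qquad L=\Big\lceil\frac T\lambda\Big\rceil.
\]
The first four depend only on $\eps$.

\paragraph{A reference schedule.}
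Round every $p_{ij}$ up to a power of $1+\eps$. For each job and each power, keep only a cheapest speed. A schedule for the rounded instance gives one for the original instance that ends no later and costs no more.

We stretch time as in~\cite{Afrati}. Take a schedule attaining $\OPT_U$, with start times $S_i$ and completion times $C_i$. Let job $i$ now end at $C_i^*=(1+\eps)^2C_i$, using its rounded processing time $p_i^*$. Its start time satisfies
\[
S_i^*=C_i^*-p_i^*\ge(1+\eps)(S_i+\eps C_i).
\]
If $l$ ran before $i$, this is at least $(1+\eps)^2C_l=C_l^*$, so the new \emph{reference schedule} is feasible. It also satisfies $S_i^*\ge\eps C_i^*/2$. Its indicator vector $x^*$ has
\begin{equation}\label{eq:ref}
c(x^*)\le(1+\eps)^3\OPT_U.
\end{equation}

Call job $i$ \emph{long} if $p_i^*>\lambda C_i^*$. A long job has $C_i^*>S_i^*/(1-\lambda)$, and all jobs run disjointly in $[1,\tau_T]$. So the number $k$ of long jobs satisfies $e^{\lambda k}\le(1-\lambda)^{-k}\le\tau_T\le e^T$, and hence $k\le L$.

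\paragraph{Pins and the strengthened LP.}
A \emph{pin} is a tuple $(i,j,a,b)$ with $0\le a<b\le T$. It is the guess that job $i$ uses speed $\sigma_j$, starts in $[\tau_a,\tau_{a+1})$, and completes in $I_b$. Let $F^*$ consist of the correct pins of the long jobs in the reference schedule. Then $|F^*|\le L$.

Let $F$ be a set of pins of distinct jobs, which we call \emph{pinned}. Let $a_i$ be the largest integer $a$ such that, for some $l\preceq i$, either $\tau_a\le r_l$ or $F$ contains a pin $(l,\cdot,a,\cdot)$. Thus $a_i\ge0$, $r_i<\tau_{a_i+1}$, and $a_i\le a_l$ whenever $i\prec l$. Let $P(F)$ be the set of $x\ge0$ satisfying \eqref{c:assign}, \eqref{c:prec}, and
\begin{align}
&\textstyle\sum_{i:\,a_i\ge s}\sum_j\sum_{u\le t}p_{ij}x_{iju}\le\tau_t-\tau_s&&\text{for }0\le s<t\le T,\label{c:cap2}\\
&x_{ijt}=0&&\text{for }t\le a_i,\label{c:rel2}\\
&x_{lkb}=1,\quad x_{ijt}=0\text{ for all }i,j\text{ and }a+1<t<b&&\text{for }(l,k,a,b)\in F.\label{c:pin}
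\end{align}
If $F\subseteq F^*$, then $x^*\in P(F)$. Indeed, $S_i^*\ge\tau_{a_i}$ gives \eqref{c:cap2} and \eqref{c:rel2}. For \eqref{c:pin}, every job completes either by $S_l^*<\tau_{a+1}$ or no earlier than $C_l^*>\tau_{b-1}$.

The program $\LP(F)$ minimizes $c(x)$ over $P(F)$ subject to the \emph{spread constraints}
\begin{equation}\label{c:spread}
z_{it}(x):=\sum_{j:\,p_{ij}>\lambda\tau_t}\ \sum_{u\le t}x_{iju}\le\eps\qquad\text{for all unpinned }i\text{ and all }t.
\end{equation}
Let $v(F)$ be its value, with $v(F)=\infty$ if it is infeasible. The vector $x^*$ may violate \eqref{c:spread}. We first show how to round any solution of $\LP(F)$, and then how to find a set $F$ with $v(F)\le c(x^*)$.

\algbox{Round Spread Solution}{
\item Given $F$ and a solution $x$ of $\LP(F)$, do steps 2--5 for each $\alpha\in\{\eps,2\eps,\dots,1-2\eps\}$, and return the cheapest schedule.
\item Set $t_i=t_i(\alpha+\eps)$ and $g_i=\max\{a_i+1,\,t_i-h\}$. Give each pinned job its pinned speed.
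\item For unpinned $i$, view $(x_{iju})_{j,u}$ as a distribution. Let $\mu_i$ be the distribution of $j$ conditioned on $u\le t_i$ and $p_{ij}\le\lambda\tau_{t_i}$.
\item Group the unpinned jobs into \emph{cells} with equal $(g_i,t_i)$. Choose speeds in each cell by Lemma~\ref{lm:cell}.
\item Give job $i$ release date $\tau_{g_i}$. Whenever the machine is free and some released job has not started, start such a job with the smallest $t_i$.}

By \eqref{c:spread}, the event in step 3 has probability at least $\alpha$. Therefore
\begin{equation}\label{eq:dom}
\mu_{ij}\le\frac1\alpha\sum_{u\le t_i}x_{iju}.
\end{equation}
This also holds for a pinned job if $\mu_i$ is the point mass on its speed. The next lemma is the usual vertex argument for assignment problems, as in~\cite{ST}.

\begin{lemma}\label{lm:cell}
In a cell with $t_i=t$, one can choose for each job a speed in the support of $\mu_i$ so that the total energy cost is at most its mean under $\mu$, and the total processing time exceeds its mean by at most $\lambda\tau_t$.
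\end{lemma}

\begin{proof}
Minimize the expected energy cost over all distributions on these supports whose total expected time is at most that under $\mu$. Apart from non-negativity, this LP has one constraint per job and one more. So an optimal vertex splits at most one job between speeds. Give that job the cheapest speed among those it uses. The cost does not rise, and the time rises by at most $\lambda\tau_t$.
\end{proof}

\begin{lemma}\label{lm:round}
\textsc{Round Spread Solution} returns a feasible schedule that ends by time $(1+3\eps)\tau_T/\eps$ and costs at most
\[
\frac{2(1+3\eps)}{(1-\eps)(1-2\eps)}\,c(x).
\]
\end{lemma}

\begin{proof}
Fix $\alpha$. Release dates are respected because $r_i<\tau_{g_i}$. If $i\prec l$, then $g_i\le g_l$ and $t_i\le t_l$. So $i$ is released no later than $l$ and has higher priority, and the schedule is feasible. By \eqref{c:rel2}, $t_i-h\le g_i\le t_i$. We claim that
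\begin{equation}\label{eq:claim}
C_i\le(1+3\eps)\tau_{t_i}/\alpha\qquad\text{for every job }i.
\end{equation}

Fix $i$, put $t=t_i$, and call a job $l$ \emph{urgent} if $t_l\le t$. Let $\xi$ be the earliest time such that the machine runs urgent jobs throughout $[\xi,C_i]$. Let $A$ be the set of these jobs, and let $g=\min_{l\in A}g_l$. Then $1\le g\le t$ and $C_i=\xi+p(A)$, where $p(A)$ is the total processing time of $A$ at the chosen speeds.

\emph{Blocking.} We show that $\xi\le\tau_g+\eps\tau_t$. Suppose $\xi>\tau_g$. A job of $A$ waits throughout $[\tau_g,\xi)$, so the machine is busy during this period. By the choice of $\xi$, the job $l$ that ends at $\xi$ is not urgent. It started before $\tau_g$, since otherwise the waiting job would have been preferred. Hence $g_l<g\le t<t_l$.

If $l$ had a pin $(l,k,a,b)$, then $a+1\le g_l<t<t_l=b$. Constraint \eqref{c:pin} would forbid all mass in $I_t$, but job $i$ has positive mass there. So $l$ is unpinned, and its processing time is at most
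\[
\lambda\tau_{t_l}\le\lambda(1+\eps)^h\tau_{g_l}\le\eps\tau_t.
\]
Since $l$ started before $\tau_g$, the bound on $\xi$ follows.

\emph{Volume.} The set $A'=\{l:g_l\ge g,\ t_l\le t\}$ contains $A$ and consists of whole cells and pinned jobs. There are at most $h+1$ cells for each value of $t_l$. So the errors from Lemma~\ref{lm:cell} add up to at most
\[
(h+1)\lambda\sum_{u\le t}\tau_u\le(h+1)\lambda\,\frac{1+\eps}\eps\,\tau_t\le\eps\tau_t.
\]
By \eqref{eq:dom}, $p(A)\le V/\alpha+\eps\tau_t$, where $V=\sum_{l\in A'}\sum_j\sum_{u\le t}p_{lj}x_{lju}$.

If $g\le t-h$, then $\tau_g\le\eps\tau_t$, and \eqref{c:cap2} with $s=0$ gives $V\le\tau_t$. If $g>t-h$, then every $l\in A'$ has $t_l-h<g\le g_l$, which forces $a_l\ge g-1$. In that case \eqref{c:cap2} gives $V\le\tau_t-\tau_{g-1}$, and $\tau_g-\tau_{g-1}/\alpha\le\eps\tau_t$. In both cases
\[
\tau_g+V/\alpha\le\tau_t/\alpha+\eps\tau_t.
\]
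Adding the blocking and rounding errors proves \eqref{eq:claim}, and with it the bound on the end of the schedule.

\emph{Cost.} By Lemma~\ref{lm:cell} and \eqref{eq:dom}, the energy cost is at most $e(x)/\alpha$. So the returned cost $Z$ satisfies, for each $\alpha$ tried,
\[
\alpha Z\le e(x)+(1+3\eps)\sum_iw_i\tau_{t_i(\alpha+\eps)}.
\]
Multiply by $\eps$ and sum over $\alpha$. The left side becomes $\frac12(1-\eps)(1-2\eps)Z$. On the right, $\eps\tau_{t_i(\alpha+\eps)}\le\int_{\alpha+\eps}^{\alpha+2\eps}\tau_{t_i(\alpha')}\,d\alpha'$, and these ranges of integration lie in $[0,1]$ and do not overlap. By \eqref{eq:quantile}, the right side is at most $(1+3\eps)c(x)$.
\end{proof}

We now turn to finding the pins. Although the number of possible pins grows with $n$, the dual solution points to a correct one with constant probability.

\begin{lemma}\label{lm:dual}
Given $F$, one can compute in polynomial time numbers $\pi_F(\phi)\ge0$, indexed by the pins $\phi$ of unpinned jobs and summing to at most $1$, with the following property. If $F\subseteq F^*$ and $v(F)>c(x^*)$, then $\sum_{\phi\in F^*\setminus F}\pi_F(\phi)\ge\kappa$.
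\end{lemma}

\begin{proof}
If $P(F)$ is empty, set $\pi_F=0$. If $\LP(F)$ is feasible, let $y\ge0$ be optimal dual multipliers of \eqref{c:spread}, so that
\[
c(x)+\sum_{i,t}y_{it}(z_{it}(x)-\eps)\ge v(F)\qquad\text{for all }x\in P(F).
\]
Otherwise Farkas' lemma gives $y\ge0$ with $\sum_{i,t}y_{it}(z_{it}(x)-\eps)>0$ for all $x\in P(F)$. If $y=0$, set $\pi_F=0$. If not, scale $y$ to have sum $1$.

Call a pin $(i,j,a,b)$ a \emph{candidate} for $(i,t)$ if $p_{ij}$, $\tau_a$ and $\tau_b$ all lie in $(\eps\lambda\tau_t/4,\tau_t]$. All three are powers of $1+\eps$, and $p_{ij}$ determines $j$. So each pair has at most $G$ candidates. Let each pair $(i,t)$ give $y_{it}/G$ to each of its candidates, and let $\pi_F(\phi)$ be the total that $\phi$ receives.

Suppose $F\subseteq F^*$ and $v(F)>c(x^*)$. Since $x^*\in P(F)$, either definition of $y$ gives $\sum y_{it}(z_{it}(x^*)-\eps)>0$. Hence $y\ne0$, and the pairs with $z_{it}(x^*)=1$ have total weight more than $\eps$. For such a pair, $C_i^*\le\tau_t$ and $p_i^*>\lambda\tau_t$, so $i$ is long and unpinned. Its correct pin $(i,j,a,b)$ satisfies
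\[
\tau_t\ge\tau_b\ge p_i^*>\lambda\tau_t,\qquad \tau_t>\tau_a>\frac{S_i^*}{1+\eps}\ge\frac{\eps p_i^*}4>\frac{\eps\lambda\tau_t}4.
\]
It is therefore a candidate for $(i,t)$. So $F^*\setminus F$ receives at least $\eps/G=\kappa$.
\end{proof}

Repeatedly adding a pin drawn from $\pi_F$ reaches a set with $v(F)\le c(x^*)$ with probability at least $\kappa^L$. To remove the randomness, we merge walks that reach the same set and discard sets of small probability.

\algbox{Search for Pins}{
\item Set $\mathcal F_0=\{\emptyset\}$ and $\omega(\emptyset)=1$.
\item For $k=1,\dots,L$: each $F\in\mathcal F_{k-1}$ sends $\omega(F)\pi_F(\phi)$ to $F\cup\{\phi\}$, for every pin $\phi$ of an unpinned job. Let $\omega(F')$ be the total received by $F'$, and let $\mathcal F_k=\{F':\omega(F')\ge2^{-L}(\kappa/2)^k\}$.
\item Return a set $F\in\mathcal F_0\cup\dots\cup\mathcal F_L$ with the least $v(F)$.}

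\begin{lemma}\label{lm:search}
For fixed $\eps$, \textsc{Search for Pins} runs in time polynomial in $U$ and the input size, and returns a set with $v(F)\le c(x^*)$.
\end{lemma}

\begin{proof}
The weights at each level sum to at most $1$, so $|\mathcal F_k|\le(4/\kappa)^L$. This is polynomial in $U$, because $L=O_\eps(1+\log U)$. The weights have polynomial bit length, since the product of the denominators of all computed values $\pi_F(\phi)$ is a common denominator for them.

Suppose that every retained set has $v(F)>c(x^*)$. Let $M_k$ be the total weight of the sets in $\mathcal F_k$ that are contained in $F^*$. We show by induction that $M_k\ge(\kappa/2)^k$, starting from $M_0=1$. By Lemma~\ref{lm:dual}, the subsets of $F^*$ receive at least $\kappa M_{k-1}$ in round $k$. There are at most $2^L$ such subsets, so those that are discarded carry at most $(\kappa/2)^k$. Therefore
\[
M_k\ge\kappa(\kappa/2)^{k-1}-(\kappa/2)^k=(\kappa/2)^k.
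\]
In particular, $\mathcal F_L$ contains a subset of $F^*$ of size $L$, which must be $F^*$ itself. Lemma~\ref{lm:dual} then gives positive weight to the empty set $F^*\setminus F^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bounded}]
Run \textsc{Search for Pins} and round an optimal solution of the resulting $\LP(F)$. By Lemmas~\ref{lm:round} and~\ref{lm:search} and by \eqref{eq:ref}, the cost is at most $(2+O(\eps))\OPT_U$. The schedule ends by $(1+3\eps)(1+\eps)^3U/\eps\le2U/\eps$.
\end{proof}

\subsection{Single Machine Problem with Precedence and Release Date Constraints}

It remains to split a general instance into $U$-bounded instances with $U$ polynomial in $n$. We use a shifted geometric partition, as in~\cite{SY}, but apply it to a quantity that also bounds a job's completion time in the optimal schedule.

\begin{proof}[Proof of Theorem~\ref{th:main}]
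Run \textsc{Best Threshold}. Its schedule has cost $B$ with $\OPT\le B\le5\OPT$. Let $\hat C_i$ and $\hat e_i$ be its completion times and energy costs, and let $C_i^{\rm opt}$ be the optimal completion times. Define
\[
D_i=\min\big(\{H\}\cup\{B/w_l:\ l\succeq i,\ w_l>0\}\big),\qquad K_i=\max\{\hat C_i,\,D_i/n\}.
\]
Both $\hat C_i$ and $C_i^{\rm opt}$ are at most $D_i$, and $w_iD_i\le B$. Hence
\begin{equation}\label{eq:key}
C_i^{\rm opt}\le nK_i,\qquad\sum_iw_iK_i\le2B,\qquad K_i\le K_l\text{ whenever }i\prec l.
\end{equation}

Let $q=1/\eps^2$ and $N=\max\{n,q\}$. For an offset $o\in\{0,\dots,q-1\}$ and each integer $k$, put
\[
\theta_k=N^{o+kq},\qquad J_k=\{i:\theta_{k-1}<K_i\le\theta_k\}.
\]
For $i\in J_k$ write $\theta(i)=\theta_{k-1}$, and call $i$ a \emph{top} job if $K_i>\theta_k/N$. The algorithm tries every offset. For the analysis, let $o$ be uniformly random.

Job $i$ is a top job exactly when $\lceil\log_NK_i\rceil\equiv o\pmod q$, which has probability $\eps^2$. Also $\theta(i)<K_i$ always, and $\theta(i)\le K_i/N$ unless $\lceil\log_NK_i\rceil\equiv o+1\pmod q$. Thus
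\begin{equation}\label{eq:shift}
\mathbb E\sum_{i\text{ top}}(\hat e_i+w_i\hat C_i)=\eps^2B,\qquad\mathbb E\sum_iw_i\theta(i)\le\Big(\frac1q+\frac1N\Big)2B\le4\eps^2B.
\end{equation}

For each nonempty $J_k$, form the instance on $J_k$ with release dates $\max\{r_i,\theta_{k-1}\}$. Let $\OPT_k$ be its least cost among schedules that end by $3\theta_k$. We construct one such schedule.

Run the jobs with $C_i^{\rm opt}\le\theta_k$ as in the optimal schedule. This set is closed under predecessors in $J_k$. Run the other jobs as in the schedule of \textsc{Best Threshold}, delayed by $\theta_k$. They fit in $[\theta_k,2\theta_k]$ because $\hat C_i\le K_i\le\theta_k$. Finally, delay everything by $\theta_{k-1}$.

Every job in the second group is a top job, by \eqref{eq:key} and $N\ge n$. Before the final delay it completes at $\theta_k+\hat C_i\le C_i^{\rm opt}+\hat C_i$. Therefore
\[
\sum_k\OPT_k\le\OPT+\sum_{i\text{ top}}(\hat e_i+w_i\hat C_i)+\sum_iw_i\theta(i).
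\]
By \eqref{eq:shift}, the expectation of the right side is at most $\OPT+5\eps^2B$.

With $\theta_{k-1}$ as the unit of time, the instance on $J_k$ is $3N^q$-bounded. For fixed $\eps$, Theorem~\ref{th:bounded} gives in polynomial time a schedule for it of cost at most $(2+O(\eps))\OPT_k$ that ends by $6\theta_k/\eps$. Concatenate these schedules in increasing order of $k$. The result respects $\prec$ by \eqref{eq:key}. Block $k$ is delayed by at most $\sum_{k'<k}6\theta_{k'}/\eps\le12\theta_{k-1}/\eps$, and by \eqref{eq:shift} these delays cost at most $48\eps B$ in expectation. Some offset therefore has total cost at most
\[
(2+O(\eps))(\OPT+5\eps^2B)+48\eps B\le(2+O(\eps))\OPT.
\]
Rescaling $\eps$ completes the proof.
\end{proof}

\section{Extension to the Weighted Tardiness Problem}\label{sec:tard}

In this section there are no release dates, and $T_i=(C_i-d_i)^+$. We use the following model.

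\begin{assumption}\label{as:speed}
Let $\beta\ge2$.
\begin{enumerate}
\item[(a)] $\E_i(\gamma s)\le\gamma^{\beta-1}\E_i(s)$ for all $i$, all $s\ge\sigma_1$ and all $\gamma\ge1$.
\item[(b)] For every $s\ge\sigma_1$ the machine has a speed in $[s,(1+\delta)s]$. The optimum is taken over schedules with speeds in $\mathbf S$.
\item[(c)] The speed may change during a job. Running a fraction $\mu$ of job $i$'s cycles at speed $s$ costs $\mu\E_i(s)$.
\end{enumerate}
\end{assumption}

Parts (a) and (c) are stated in Section~5 of~\cite{CIS}. Part (b) is implicit there, since the algorithm of~\cite{CIS} multiplies speeds by $4(1+\eps)$ and rounds up. Ours multiplies them by at most $2(1+\eps)$ before rounding. For the polynomial costs $\E_i(s)=v_i\rho_is^{\beta-1}$, part (c) is not needed. By convexity, the constant speed with the same duration costs no more, and we round up that speed instead.

\subsection{The Algorithm}

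We minimize $e(x)+\sum_{i,j,t}w_i(\tau_{t-1}-d_i)^+x_{ijt}$ subject to \eqref{c:assign}--\eqref{c:cap}. The value of this LP is at most $\OPT$. To see this, for the interval $I_t$ in which $i$ completes, let $x_{ijt}$ be the fraction of its cycles run at speed $\sigma_j$. Put $\alpha_0=\beta^{-1/(\beta-1)}$, so that $1/2\le\alpha_0<1$.

\algbox{Best Threshold for Tardiness}{
\item Compute an optimal solution $x$. Do steps 2--3 for each $\alpha\in\mathcal A$ with $\alpha\ge\alpha_0$, and return the cheapest schedule.
\item Order the jobs by non-decreasing $t_i(\alpha)$ and run them without idle time.
\item Run a fraction $\mu_{ij}^\alpha$ of job $i$ at speed $(1+\eps)\sigma_j/\alpha$, rounded up to an available speed.}

\begin{proof}[Proof of Theorem~\ref{th:tard}]
Let $Z$ be the returned cost and $\Gamma=(1+\eps)^{\beta-1}(1+\delta)^{\beta-1}$. For each $\alpha$ tried, \eqref{eq:mu} gives
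\[
C_i\le\frac\alpha{1+\eps}\cdot\frac{\tau_{t_i(\alpha)}}\alpha=\tau_{t_i(\alpha)-1}.
\]
By \eqref{eq:mu} and part (a), the energy cost is at most $\Gamma\alpha^{1-\beta}e(x)/\alpha$. Hence
\[
Z\le\Gamma\alpha^{-\beta}e(x)+\sum_iw_i\big(\tau_{t_i(\alpha)-1}-d_i\big)^+.
\]
This holds for every $\alpha\in[\alpha_0,1]$, because moving $\alpha$ up to the next element of $\mathcal A$ does not increase the right side. The choice of $\alpha_0$ makes
\[
\int_{\alpha_0}^1\alpha^{-\beta}\,d\alpha=\frac{\alpha_0^{1-\beta}-1}{\beta-1}=1.
\]
Integrating over $[\alpha_0,1]$ and using \eqref{eq:quantile} gives $(1-\alpha_0)Z\le\Gamma\,\OPT$, and $1/(1-\alpha_0)=c_\beta$. The stated bound on $c_\beta$ follows from $1/(1-e^{-u})\le1+1/u$ with $u=\ln\beta/(\beta-1)$.
\end{proof}

The same proof works if $w_iT_i$ is replaced by any non-negative, non-decreasing function of $C_i$.

\subsection{A Lower Bound}

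Bansal and Khot~\cite[Section 7.2]{BK} derive the following statement from their variant of the Unique Games Conjecture. We use the formulation in~\cite{BN}. A proof of the standard conjecture has been announced~\cite{UGT}, but the variant also requires an expansion property, so we treat the statement as a hypothesis.

\begin{hypothesis}\label{hyp}
For every $\zeta>0$ and every positive integer $Q$, it is NP-hard to distinguish the following cases for a bipartite graph with sides $V$ and $W$ of size $n$.

\emph{Yes:} there are partitions $V_0,\dots,V_{Q-1}$ of $V$ and $W_0,\dots,W_{Q-1}$ of $W$, with all parts of size at least $(1-\zeta)n/Q$, such that no edge joins $V_k$ to $W_{k'}$ for $k>k'$.

\emph{No:} any two subsets of $V$ and $W$, each of size at least $\zeta n$, are joined by an edge.
\end{hypothesis}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Fix $\beta\ge3$. Create a job of weight $1/n$ for each vertex, with $\E_i(s)=\rho_is^{\beta-1}$. Jobs in $V$ have $\rho_i=1/n$ and deadline $4$. Jobs in $W$ have $\rho_i=\zeta/n$ and deadline $1$. Each edge makes its endpoint in $V$ precede its endpoint in $W$.

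In the Yes case, let $1+\eta=\beta^{2/(\beta-1)}\le4$. Run $V_0,W_0,V_1,W_1,\dots$ at the constant speed that ends the schedule at time $1+\eta$. The energy cost is $(1+\zeta)^\beta\beta^{-2}$, and no job in $V$ is late. When $W_k$ is finished, a fraction at least $(1-\zeta)(Q-1-k)/Q$ of the work remains. So $W_k$ is finished by time $(1+\eta)((k+1)/Q+\zeta)$. As $\zeta\to0$ and $Q\to\infty$, the resulting bound on the weighted tardiness tends to
\[
\int_0^1\big((1+\eta)u-1\big)^+du\le\eta^2/2.
\]

In the No case, take any schedule, at any speeds. Let $t$ be the time at which the $\lceil\zeta n\rceil$-th job of $W$ completes. Fewer than $\zeta n$ jobs of $V$ are unfinished at time $t$, since otherwise an edge would be violated. So at least $1-\zeta$ cycles are done by time $t$, which by convexity costs at least $(1-\zeta)^\beta t^{1-\beta}$. Also, at least $(1-\zeta)n$ jobs of $W$ complete at time $t$ or later. The total cost is therefore at least
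\[
(1-\zeta)^\beta\big(t^{1-\beta}+(t-1)^+\big).
\]
The last factor is minimized at $t=(\beta-1)^{1/\beta}$, where it is at least $t-1\ge\ln(\beta-1)/\beta$.

By taking $\zeta$ small and $Q$ large, we get hardness for every ratio below
\[
\frac{\ln(\beta-1)/\beta}{\beta^{-2}+\eta^2/2}.
\]
Since $\eta=(2+o(1))\ln\beta/\beta$, this equals $(\frac12-o(1))\beta/\ln\beta$.
\end{proof}

\section{Extension to Continuous Speeds}

Suppose every speed in a range $[\sigma_{\min},\sigma_{\max}]$ is available, and that a cheapest speed for a job within any closed subrange can be computed. Cover the range by subranges whose endpoints have ratio at most $1+\eps$, and keep each job's cheapest speed in each subrange. Replacing an optimal speed by the one kept from its subrange does not increase the energy cost. It increases the processing time by a factor of at most $1+\eps$. So Theorem~\ref{th:main} holds for continuous speeds. It also holds if the speed may change during a job: apply the same argument to the lower convex envelope of the points $(p_{ij},e_{ij})$, viewed as a function of the job's duration.

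For tardiness, suppose all positive speeds are available and we know a range that contains the optimal ones. Let $\mathbf S$ be a geometric sequence of ratio $1+\eps$ covering that range. Rounding the optimal speeds up costs a factor of at most $(1+\eps)^{\beta-1}$, and the algorithm itself needs no rounding. After rescaling $\eps$, the ratio is $c_\beta+\eps$ for fixed $\beta$. For polynomial costs with $v_i,w_i>0$, such a range is easy to find. If $B$ is the cost of any schedule, the optimal speed $s$ of job $i$ satisfies $v_i\rho_is^{\beta-1}\le B$ and $\rho_i/s\le d_i+B/w_i$.

\section{Conclusion}

Under the Bansal--Khot hypothesis, the approximation threshold for weighted completion time plus energy cost is $2$, with or without release dates. For weighted tardiness it is $\Theta(\beta/\log\beta)$, and our two bounds differ by a factor $2+o(1)$.

The exponent in the running time of Theorem~\ref{th:main} grows quickly with $1/\eps$, and it would be useful to remove this dependence. We also leave open the tardiness problem with release dates, raised in~\cite{CIS}. Finally, the search in Lemmas~\ref{lm:dual} and~\ref{lm:search} uses little about scheduling. It may help in other problems where logarithmically many large items obstruct the rounding of an LP.

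\end{document}
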